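\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{note}[thm]{Note}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Th}{\operatorname{Th}}

\begin{document}

\title{Chain conditions in strongly stable groups}
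\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Baldwin-Saxl condition for indiscernible families of type definable subgroups can fail in a strongly stable theory. This answers a question of Kaplan and Shelah. The example is $\Cc[[X,Y]]$, with multiplication given only modulo each power of the maximal ideal. We also prove that the condition holds in every stable group with no descending chain of length $\omega^{2}+2$ of type definable subgroups with unbounded indices, and that this ordinal is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is how far the Baldwin-Saxl Lemma extends from definable subgroups to type definable ones.

We work in the monster model $\C$ of a complete first order theory $T$. A \emph{type definable group} is given by a partial type in finitely many variables over a small set, together with a formula for the group operation. For type definable groups $H\leq G$, we write $[G:H]=\infty$ when the index is unbounded. Rings are commutative with $1$.

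Baldwin and Saxl \cite{BS} showed that for every uniformly definable family of subgroups in a dependent (NIP) theory, there is some $n$ such that each finite intersection of members of the family is the intersection of at most $n$ of them. Here is the type definable analogue.

\begin{defn}
Let $G$ be a type definable group. An \emph{indiscernible family} of subgroups of $G$ is a sequence $H_{i}=p(\C,a_{i})\leq G$, where $p(x,y)$ is a partial type and $\langle a_{i}\mid i<\omega\rangle$ is indiscernible over the parameters of $G$ and $p$. We allow other infinite index orders as well.

The family has \emph{Property A} if for some $n<\omega$, every finite set of indices $v$ has a subset $u$ with $|u|\leq n$ and $\bigcap_{i\in u}H_{i}=\bigcap_{i\in v}H_{i}$. The group $G$ has Property A if all its indiscernible families do, and $T$ has Property A if all its type definable groups do.
\end{defn}

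Wagner conjectured that dependent theories have Property A (see \cite[Conjecture 1.15]{KS}; we use the numbering of the arXiv version of that paper). This would have extended to type definable fields the theorem of Kaplan, Scanlon and Wagner \cite{KSW} that infinite dependent fields are Artin-Schreier closed. Kaplan and Shelah proved

\begin{fact}\label{fact:KS}
\cite[Corollary 2.8, Lemma 3.10, Section 4]{KS} Strongly$^{2}$ dependent theories and theories of bounded (i.e., finite) dp-rank have Property A. There is a stable theory without it.
\end{fact}

Both positive cases lie inside the class of strongly dependent theories (Definition \ref{def:strong}), and the counterexample lies outside it. So they asked

\begin{question}\label{q:KS}
\cite[Question 1.17]{KS} Is strong dependence enough for Property A?
\end{question}

They came close to a positive answer: in a strongly dependent theory, some member of an indiscernible family $\langle H_{i}\mid i<\omega\rangle$ contains the intersection of all the others \cite[Lemma 3.6]{KS}. Johnson \cite{JoAS} later settled the problem on type definable fields, using only a weaker chain condition from \cite{KS}. As far as we know, Question \ref{q:KS} has remained open.

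We show that the answer is negative, even for \emph{strongly stable} theories, i.e., those which are both stable and strongly dependent.

\begin{thm}\label{thm:main}
Let $M=\langle\Cc[[X,Y]],+,\mu_{1},\mu_{2},\ldots\rangle$, where $\mu_{e}(a,b,c)$ holds iff $ab-c\in(X,Y)^{e}$.
\begin{enumerate}
\item $\Th(M)$ is strongly stable.
\item Every reduct of $M$ to a finite language is interpretable in the field $\Cc$.
\item The additive group of the monster model of $\Th(M)$ does not have Property A.
\end{enumerate}
\end{thm}

By (2), each finite reduct satisfies both of the sufficient conditions in Fact \ref{fact:KS}. We also show that this example is as short as a stable counterexample can be, in the following sense.

\begin{defn}
For an ordinal $\alpha$, a \emph{chain of length $\alpha$} in $G$ is a descending sequence $\langle G_{\beta}\mid\beta<\alpha\rangle$ of type definable subgroups of $G$ such that $[G_{\beta}:G_{\gamma}]=\infty$ whenever $\beta<\gamma<\alpha$.
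\end{defn}

In the strongly$^{2}$ dependent case, Kaplan and Shelah derive Property A from the absence of chains of length $\omega$. For stable groups and for abelian groups we find the exact threshold.

\begin{thm}\label{thm:length}
Let $G$ be a type definable group in a stable theory, or an abelian type definable group in a dependent theory. If $G$ has no chain of length $\omega^{2}+2$, then $G$ has Property A.

The ordinal is optimal: the group in Theorem \ref{thm:main} has no chain of length $\omega^{2}+3$.
\end{thm}

The construction makes sense for any local ring $(R,\mm)$. Let $M_{R}=\langle R,+,\mu_{1},\mu_{2},\ldots\rangle$, where $\mu_{e}(a,b,c)$ holds iff $ab-c\in\mm^{e}$, and let $T_{R}=\Th(M_{R})$. The properties above then correspond to conditions on the Krull dimension.

\begin{thm}\label{thm:rings}
Let $R$ be a complete Noetherian local ring whose residue field is algebraically closed of characteristic $0$.
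\begin{enumerate}
\item $T_{R}$ is strongly stable.
\item $T_{R}$ has Property A iff it has bounded dp-rank iff $\dim R\leq1$.
\item $T_{R}$ is strongly$^{2}$ dependent iff $\dim R=0$.
\end{enumerate}
\end{thm}

By contrast, a Noetherian domain which is dependent as a ring has dimension at most $1$, by a theorem of Johnson \cite{JoN}.

Section \ref{sec:short} contains the positive half of Theorem \ref{thm:length}. Section \ref{sec:trunc} contains the main step, where strong dependence is obtained from the fact that power series rings are Noetherian. In Section \ref{sec:example} we apply this to $T_{R}$ and finish the proofs.

The subgroups in our example are not conjugate, and we do not know the answer to

\begin{question}
In a strongly dependent theory, does Property A hold for indiscernible families of conjugates of a single type definable subgroup?
\end{question}

\section{Groups with short chains}\label{sec:short}

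We use three known results.

\begin{fact}\label{fact:groups}
Let $G$ be a type definable group in a dependent theory $T$.
\begin{enumerate}
\item \cite{Sh876} $G$ has a smallest type definable subgroup of bounded index, denoted $G^{00}$.
\item \cite[Corollary 3.3]{KS} If $\langle H_{i}\mid i\in\Zz\rangle$ is an indiscernible family of subgroups of $G$, then $\bigcap_{i\neq0}H_{i}\leq H_{0}$.
\item \cite[Theorems 5.17 and 5.18]{Po} If $T$ is stable, then every type definable subgroup of $G$ is the intersection of a small family of relatively definable subgroups of $G$.
\end{enumerate}
\end{fact}

\begin{notation}
Given an indiscernible family, we extend it to one indexed by $\Qq$. For a finite set of indices $u$, let $H(u)=\bigcap_{i\in u}H_{i}$, with $H(\emptyset)=G$.
\end{notation}

The use of $G^{00}$ in the next lemma is taken from the proof of \cite[Corollary 2.8]{KS}.

\begin{lem}\label{lem:index}
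Suppose $T$ is dependent and $\langle H_{i}\mid i\in\Qq\rangle$ is an indiscernible family without Property A. Then $[H(u):H(u\cup\{j\})]=\infty$ whenever $u$ is finite and $j\notin u$.
\end{lem}

\begin{proof}
Call a finite set $v$ \emph{irredundant} if $H(v\setminus\{j\})\not\leq H_{j}$ for all $j\in v$. This passes to subsets, and by indiscernibility it depends only on $|v|$. For any finite $v$, a minimal $u\subseteq v$ with $H(u)=H(v)$ is irredundant. As Property A fails, there are arbitrarily large irredundant sets, so all finite sets are irredundant.

Suppose that $[H(u):H(u\cup\{j\})]$ is bounded. Extend the indiscernible sequence so that more than $2^{[H(u):H(u)^{00}]}$ indices $j'$ lie in the same cut over $u$ as $j$. Each of the groups $H(u\cup\{j'\})$ has bounded index in $H(u)$, so it contains $H(u)^{00}$. By irredundancy these groups are pairwise distinct, which is impossible.
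\end{proof}

The first part of Theorem \ref{thm:length} is a special case of the following.

\begin{prop}\label{prop:long}
Let $G$ be a type definable group in a dependent theory $T$, with an indiscernible family $\langle H_{i}\mid i\in\Qq\rangle$ that does not have Property A. Assume that $T$ is stable or that each $H_{i}$ is normal in $G$. Then $G$ has a chain of length $\omega^{2}+2$.
\end{prop}

\begin{proof}
Let $K_{n}=H(\{0,\ldots,n-1\})$. Fix $n<\omega$. We look for a chain of length $\omega$ between $K_{n}$ and $K_{n+1}$. Let
\[
\mathcal{N}=\{H(u)\mid u\text{ is finite and }\{0,\ldots,n-1\}\subseteq u\subseteq\Qq\setminus\{n\}\}.
\]
This is a downward directed family of subgroups of $K_{n}$. By Fact \ref{fact:groups}(2), $\bigcap\mathcal{N}\leq K_{n+1}$. By Lemma \ref{lem:index}, $[N:N\cap K_{n+1}]=\infty$ for all $N\in\mathcal{N}$.

We claim that there is a small downward directed family $\mathcal{L}$ of type definable subgroups of $K_{n}$ such that $\bigcap\mathcal{L}=K_{n+1}$ and each member of $\mathcal{L}$ contains a member of $\mathcal{N}$.
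\begin{itemize}
\item In the normal case, let $\mathcal{L}=\{N\cdot K_{n+1}\mid N\in\mathcal{N}\}$. If $g\in\bigcap\mathcal{L}$, then $gK_{n+1}$ meets every member of $\mathcal{N}$. By compactness it meets $\bigcap\mathcal{N}$, so $g\in K_{n+1}$.
\item In the stable case, write $H_{n}$ as the intersection of a small directed family of relatively definable subgroups $D\leq G$, and let $\mathcal{L}$ consist of the groups $K_{n}\cap D$. Each $D$ contains $\bigcap\mathcal{N}$, so by compactness it contains a member of $\mathcal{N}$.
\end{itemize}

It follows that $[L:K_{n+1}]=\infty$ for every $L\in\mathcal{L}$. A small intersection of subgroups of bounded index has bounded index, so every $L\in\mathcal{L}$ has a subgroup $L'\in\mathcal{L}$ with $[L:L']=\infty$. This gives a chain $\langle L_{n,m}\mid m<\omega\rangle$ with $K_{n}\geq L_{n,m}\geq K_{n+1}$.

Put $G_{\omega\cdot n+m}=L_{n,m}$, $G_{\omega^{2}}=\bigcap_{n<\omega}K_{n}$ and $G_{\omega^{2}+1}=\{1\}$. Every group that comes after $L_{n,m}$ is contained in $L_{n,m+1}$, so it has unbounded index in $L_{n,m}$. Finally, each $K_{n}$ is infinite, so by compactness $[G_{\omega^{2}}:\{1\}]=\infty$.
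\end{proof}

\begin{problem}
Does Proposition \ref{prop:long} hold for arbitrary subgroups in an unstable dependent theory?
\end{problem}

\section{Truncated power series}\label{sec:trunc}

\begin{defn}
A \emph{truncated formula} $\varphi(x)$ consists of a formula $\theta(x)$ in the language of rings, without parameters, and a \emph{level} $e\geq1$. A tuple $a$ from a local ring $(R,\mm)$ satisfies $\varphi$ if its image in the ring $R/\mm^{e}$ satisfies $\theta$.
\end{defn}

\begin{notation}
In this section $X=(X_{1},\ldots,X_{d})$ is a fixed finite tuple of indeterminates, and $\alpha$ ranges over $\Nn^{d}$. For a finite tuple $s$ of power series, $\co(s)$ is the countable tuple of all their coefficients. Homomorphisms between coefficient rings, and derivations of them, act on power series coefficientwise. An \emph{indiscernible array} is an array $\langle a_{i,j}\mid i,j<\omega\rangle$ in which each row $\langle a_{i,j}\mid j<\omega\rangle$ is indiscernible over the union of the other rows.
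\end{notation}

\begin{rem}\label{rem:trunc}
Truncated formulas are preserved by all ring automorphisms of $R$. Also, for each truncated formula $\varphi$ there is a ring formula $\varphi^{*}$, involving finitely many coefficients, such that for every field $K$,
\[
s\text{ satisfies }\varphi\text{ in }K[[X]]\iff K\models\varphi^{*}(\co(s)).
\]
Hence, if $K\subseteq L$ are algebraically closed, the inclusion $K[[X]]\subseteq L[[X]]$ preserves truncated formulas.
\end{rem}

The aim of this section is to prove

\begin{prop}\label{prop:key}
Let $c$ and $a_{i,j}$, for $i,j<\omega$, be finite tuples from $\Cc[[X]]$. Suppose that $\langle\co(a_{i,j})\mid i,j<\omega\rangle$ is an indiscernible array in the field $\Cc$. Then for all but finitely many $i$, the tuples $(c,a_{i,0})$ and $(c,a_{i,1})$ satisfy the same truncated formulas.
\end{prop}

The tuple $\co(c)$ is infinite, and it may well depend algebraically on every row. However, truncated formulas do not see the choice of a coefficient field. We move that field to a generic position, after which algebraic dependence is controlled by a finitely generated module.

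Moving the coefficient field by higher derivations is classical (see \cite{He}), and the ring $A$ below is a jet algebra, as in \cite{Vo}. In model theory, automorphisms coming from derivations were used by Hrushovski, Palac\'in and Pillay \cite{HPP} in their counterexample to the canonical base property, which is closely related to the ring $\Cc[t]/(t^{2})$. We start with a standard lifting lemma.

\begin{lem}\label{lem:lift}
Let $K$ be a field of characteristic $0$ with transcendence basis $B$ over $\Qq$, and let $f_{0}:K\to A$ be a ring homomorphism. For $b\in B$, let $s_{b}\in A[[X]]$ have constant term $f_{0}(b)$. Then there is a unique ring homomorphism $f:K\to A[[X]]$ that reduces to $f_{0}$ modulo $(X)$ and sends each $b\in B$ to $s_{b}$.
\end{lem}

\begin{proof}
A series is a unit iff its constant term is, so there is exactly one such map on $\Qq(B)$. Suppose $f$ is given on a field $F$ with $\Qq(B)\subseteq F\subseteq K$, and let $z\in K$ have minimal polynomial $P$ over $F$. Since $f_{0}(P'(z))$ is a unit, Hensel's lemma says that $f(P)$ has exactly one root in $A[[X]]$ with constant term $f_{0}(z)$. So $f$ extends uniquely to $F(z)$, and we conclude by Zorn's lemma.
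\end{proof}

Fix a transcendence basis $B$ of $\Cc$ over $\Qq$. Let $A$ be the polynomial ring $\Cc[t_{b,\alpha}\mid b\in B,\ \alpha\neq0]$, and let $L$ be an algebraic closure of its field of fractions. Then $B'=B\cup\{t_{b,\alpha}\mid b\in B,\ \alpha\neq0\}$ is a transcendence basis of $L$ over $\Qq$. By Lemma \ref{lem:lift}, the inclusion $\Cc\subseteq A$ has a unique lift $\tau:\Cc\to A[[X]]$ with
\[
\tau(b)=b+\sum_{\alpha\neq0}t_{b,\alpha}X^{\alpha}\qquad(b\in B).
\]
Extend it to a ring homomorphism $\tau:\Cc[[X]]\to A[[X]]\subseteq L[[X]]$ by $\tau(\sum s_{\alpha}X^{\alpha})=\sum\tau(s_{\alpha})X^{\alpha}$. Let $\Der(L)$ be the additive group of all derivations $L\to L$.

\begin{lem}\label{lem:tau}
The map $\tau$ has the following properties.
\begin{enumerate}
\item A tuple $s$ from $\Cc[[X]]$ and its image $\tau(s)$ in $L[[X]]$ satisfy the same truncated formulas.
\item For every automorphism $\sigma$ of $\Cc$ there is an automorphism $\tilde{\sigma}$ of $L$ such that $\tilde{\sigma}(\tau(s))=\tau(\sigma(s))$ for all $s\in\Cc[[X]]$.
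\item The group $\Der(L)$ has an $L[[X]]$-module structure such that for every $s\in\Cc[[X]]$, the map $\delta\mapsto\delta(\tau(s))$ from $\Der(L)$ to $L[[X]]$ is $L[[X]]$-linear.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:lift}, the identity of $L$ lifts to $\tau':L\to L[[X]]$ with $\tau'(b)=\tau(b)$ and $\tau'(t_{b,\alpha})=t_{b,\alpha}$. By uniqueness, $\tau'$ agrees with $\tau$ on $\Cc$. The map $\sum s_{\alpha}X^{\alpha}\mapsto\sum\tau'(s_{\alpha})X^{\alpha}$ is a ring endomorphism of $L[[X]]$ which extends $\tau$. It induces the identity on each $(X)^{e}/(X)^{e+1}$, so by completeness it is an automorphism. Now apply Remark \ref{rem:trunc}.

(2) Let $h_{\sigma}:A\to A$ be the homomorphism that extends $\sigma$ and sends $t_{b,\alpha}$ to the coefficient of $X^{\alpha}$ in $\tau(\sigma(b))$. The homomorphisms $h_{\sigma}\circ\tau$ and $\tau\circ\sigma$ from $\Cc$ to $A[[X]]$ both lift $\sigma$, and they agree on $B$. So they agree on $\Cc$ by Lemma \ref{lem:lift}, and hence on $\Cc[[X]]$. In particular $h_{\sigma^{-1}}\circ h_{\sigma}\circ\tau=\tau$. The coefficients of the elements of $\tau(\Cc)$ generate the ring $A$, so $h_{\sigma^{-1}}\circ h_{\sigma}$ is the identity. By symmetry $h_{\sigma}$ is an automorphism of $A$. Let $\tilde{\sigma}$ be any extension of it to $L$.

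(3) A derivation of $L$ is determined by its values on $B'$, and these can be prescribed arbitrarily. The coefficients of the series $\tau(b)$, for $b\in B$, enumerate $B'$ without repetitions. Thus
\[
\Der(L)\to L[[X]]^{B},\qquad\delta\mapsto\langle\delta(\tau(b))\mid b\in B\rangle
\]
is an isomorphism of groups. Pull back the module structure along it, and write $r*\delta$ for the scalar multiplication.

Fix $r$ and $\delta$, and for $z\in\Cc$ let $\Delta(z)=(r*\delta)(\tau(z))-r\cdot\delta(\tau(z))$. This map is additive, satisfies $\Delta(zz')=\tau(z)\Delta(z')+\tau(z')\Delta(z)$, and vanishes on $B$. So it vanishes on $\Qq(B)$. If $P$ is the minimal polynomial of $z\in\Cc$ over $\Qq(B)$, then $0=\Delta(P(z))=\tau(P'(z))\Delta(z)$, and so $\Delta(z)=0$. Therefore, for $s=\sum s_{\alpha}X^{\alpha}$,
\[
(r*\delta)(\tau(s))=\sum_{\alpha}(r*\delta)(\tau(s_{\alpha}))X^{\alpha}=\sum_{\alpha}r\cdot\delta(\tau(s_{\alpha}))X^{\alpha}=r\cdot\delta(\tau(s)).\qedhere
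\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $c'=\co(\tau(c))$ and $a'_{i,j}=\co(\tau(a_{i,j}))$. Two countable tuples from $\Cc$ with the same type are conjugate under an automorphism of $\Cc$. So by Lemma \ref{lem:tau}(2), $\langle a'_{i,j}\mid i,j<\omega\rangle$ is an indiscernible array in the field $L$. From now on, types and independence are taken in this field. By stability, each row is an indiscernible set over the other rows.

Let $S$ be the union of the tuples $a'_{i,j}$ with $j\geq2$, let $F\subseteq L$ be the algebraic closure of $\Qq(S)$, and let $\bar{a}_{i}=(a'_{i,0},a'_{i,1})$. We note two things.
\begin{enumerate}
\item[(a)] The tuples $\bar{a}_{i}$, for $i<\omega$, are independent over $F$. Indeed, the type of $\bar{a}_{i}$ over $S$ and all the other $\bar{a}_{k}$ is finitely satisfiable in $S$: replace the indices $0,1$ by two large ones.
\item[(b)] The tuples $a'_{i,0}$ and $a'_{i,1}$ have the same type over $F$. Indeed, a finite part of $F$ is algebraic over finitely many of the tuples $a'_{k,j}$ with $j\geq2$. What remains of row $i$ after removing these tuples is an infinite indiscernible set over them, and hence over their algebraic closure.
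\end{enumerate}

Define
\[
D=\{\delta\in\Der(L)\mid\delta(S)=0\},\qquad D_{c}=\{\delta\in D\mid\delta(c')=0\},\qquad D_{i}=\{\delta\in D\mid\delta(\bar{a}_{i})=0\}.
\]
As the characteristic is $0$, the group $D$ consists of the derivations that vanish on $F$. Each of the three groups is an intersection of kernels of maps $\delta\mapsto\delta(\tau(s))$, so it is an $L[[X]]$-submodule of $\Der(L)$ by Lemma \ref{lem:tau}(3). Moreover, $\delta\mapsto\delta(\tau(c))$ embeds $D/D_{c}$ in $L[[X]]^{|c|}$. Since $L[[X]]$ is Noetherian, $D/D_{c}$ is generated by a finite number $w$ of elements.

We show that $D_{c}+D_{i}=D$ for all but at most $w$ indices $i$. Let $u$ be a finite set of indices for which this fails. For $i\in u$ choose a transcendence basis $B_{i}$ of $F(\bar{a}_{i})$ over $F$. By (a), these sets are disjoint and their union is algebraically independent over $F$. So given $\delta_{i}\in D$ for $i\in u$, some $\delta\in D$ agrees with $\delta_{i}$ on $B_{i}$, and hence on $F(\bar{a}_{i})$, for all $i\in u$. In other words, $D\to\prod_{i\in u}D/D_{i}$ is onto. It follows that
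\[
D/D_{c}\longrightarrow\prod_{i\in u}D/(D_{c}+D_{i})
\]
is onto. Each factor on the right is a nonzero finitely generated module over the local ring $L[[X]]$, so by Nakayama's lemma it maps onto the residue field $L$. Hence the vector space $L^{|u|}$ is spanned by $w$ elements, and $|u|\leq w$.

Now suppose that $D_{c}+D_{i}=D$. Let $v_{1},\ldots,v_{q}$ be entries of $\bar{a}_{i}$ which are algebraically independent over $F$. For each $k$ there is $\delta_{k}\in D$ with $\delta_{k}(v_{k})=1$ and $\delta_{k}(v_{l})=0$ for $l\neq k$. After subtracting an element of $D_{i}$, we may assume that $\delta_{k}\in D_{c}$. Then $\delta_{k}$ vanishes on the field generated by $F$, $c'$ and the $v_{l}$ with $l\neq k$, so $v_{k}$ is transcendental over that field. This shows that $\bar{a}_{i}$ is independent from $c'$ over $F$.

Types over $F$ are stationary, so by (b), $(c',a'_{i,0})$ and $(c',a'_{i,1})$ have the same type. By Remark \ref{rem:trunc}, $(\tau(c),\tau(a_{i,0}))$ and $(\tau(c),\tau(a_{i,1}))$ satisfy the same truncated formulas. Lemma \ref{lem:tau}(1) finishes the proof.
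\end{proof}

\section{A strongly stable counterexample}\label{sec:example}

In this section $(R,\mm)$ is a complete Noetherian local ring whose residue field $k$ is algebraically closed of characteristic $0$, and $\C$ is the monster model of $T_{R}$. We use Cohen's structure theory \cite{Co} in the following form. The ring $R$ is a quotient of $k[[X_{1},\ldots,X_{d}]]$ for some $d$, and if $\dim R=1$ then $R$ is a finite algebra over $k[[t]]$.

The additive group of $R$ is a $\Qq$-vector space, and multiplication by each rational number is definable in it. The formula $\mu_{e}(0,0,x)$ defines $\mm^{e}$, and $\mu_{e}$ gives the multiplication of $R/\mm^{e}$. So truncated formulas may be regarded as formulas of $T_{R}$. The relation $\mu_{e}$ is itself given by a truncated formula.

\begin{lem}\label{lem:QE}
In $T_{R}$, every formula is equivalent to a Boolean combination of truncated formulas and homogeneous $\Qq$-linear equations.
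\end{lem}

\begin{proof}
Up to equivalence in $R$, truncated formulas are closed under negation, quantification and substitution of $\Qq$-linear combinations for variables. For $e\leq e'$, the ideal $\mm^{e}/\mm^{e'}$ is definable without parameters in the ring $R/\mm^{e'}$: for a suitable $N$, it is the set of sums of $N$ products of $e$ non-units. So the level of a truncated formula can be raised, and truncated formulas are closed under conjunction too.

If $\mm^{e}=0$ for some $e$, then linear equations are equivalent to truncated formulas and we are done. Otherwise every $\mm^{e}$ is infinite. It is enough to eliminate $\exists z$ from a conjunction of one truncated formula $\varphi(z,x)$, some equations and some inequations. If $z$ has a nonzero coefficient in one of the equations, solve for $z$ and substitute. If not, note that the inequations involving $z$ exclude only finitely many values of $z$, whereas $\varphi(R,x)$ is a union of cosets of some $\mm^{e}$. So these inequations can be dropped, and the quantifier applies to $\varphi$ alone.
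\end{proof}

\begin{lem}\label{lem:stable}
$T_{R}$ is stable. If $R=\Cc[[X,Y]]$, then every reduct of $M_{R}$ to a finite language is interpretable in the field $\Cc$.
\end{lem}

\begin{proof}
Consider $\langle R,+,\mu_{1},\ldots,\mu_{e}\rangle$. As a $\Qq$-vector space, $R$ splits as $R/\mm^{e}\oplus\mm^{e}$. The relations $\mu_{1},\ldots,\mu_{e}$ involve only the first summand, which is a finite dimensional $k$-algebra. So this reduct is interpretable in the disjoint union of the field $k$ and the pure $\Qq$-vector space $\mm^{e}$, and it is stable. Every formula belongs to such a reduct, so $T_{R}$ is stable. If $R=\Cc[[X,Y]]$, then $\mm^{e}$ has dimension $2^{\aleph_{0}}$ over $\Qq$, so it is isomorphic to $\langle\Cc,+\rangle$.
\end{proof}

Next we prove strong dependence. The notion is due to Shelah (see \cite{Sh863}), and we use it in the form of \cite[Definition 3.5]{KS}.

\begin{defn}\label{def:strong}
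A theory is \emph{strongly dependent} if there are no formulas $\varphi_{i}(x,y_{i})$, indiscernible array $\langle a_{i,j}\mid i,j<\omega\rangle$ and finite tuple $c$ such that $\varphi_{i}(c,a_{i,0})\wedge\neg\varphi_{i}(c,a_{i,1})$ holds for every $i<\omega$.
\end{defn}

\begin{prop}\label{prop:strong}
$T_{R}$ is strongly dependent.
\end{prop}

\begin{proof}
Suppose we are given $\varphi_{i}$, $a_{i,j}$ and $c$ as in Definition \ref{def:strong}. Write $\varphi_{i}$ as in Lemma \ref{lem:QE}. One of its Boolean constituents distinguishes $(c,a_{i,0})$ from $(c,a_{i,1})$. So we may assume that each $\varphi_{i}$ is a truncated formula, a linear equation $\ell_{i}(x)=\ell'_{i}(y_{i})$, or the negation of such an equation.

In the last two cases, $\ell_{i}(c)$ is a term of the sequence $\langle\ell'_{i}(a_{i,j})\mid j<\omega\rangle$, which is non-constant and indiscernible over the other rows. So $\ell_{i}(c)$ is definable over row $i$ and is not definable over the other rows. Hence these elements $\ell_{i}(c)$ are linearly independent over $\Qq$. They lie in the span of $c$, so there are at most $|c|$ such rows. Deleting them, we may assume that every $\varphi_{i}$ is truncated.

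For $2\leq N<\omega$, call an array $\langle b_{i,j}\mid i,j<N\rangle$ an \emph{$N$-pattern} for $\langle\varphi_{i}\mid i<\omega\rangle$ if for every choice of $j_{i}<j'_{i}<N$, for $i<N$, we have
\[
\exists x\bigwedge_{i<N}\bigl(\varphi_{i}(x,b_{i,j_{i}})\wedge\neg\varphi_{i}(x,b_{i,j'_{i}})\bigr).
\]
By indiscernibility, $\C$ contains an $N$-pattern for each $N$. Hence so does $R$.

Write $R=k[[X]]/(f)$, where $X=(X_{1},\ldots,X_{d})$ and $f$ is a finite tuple, and let $\pi$ be the quotient map. The ring $R/\mm^{e}$ is the quotient of $k[[X]]/(X)^{e}$ by the ideal generated by $f$. So there are truncated formulas $\psi_{i}(xz,y_{i})$ such that $\psi_{i}(sf,s')$ holds in $k[[X]]$ iff $\varphi_{i}(\pi(s),\pi(s'))$ holds in $R$, where $sf$ denotes concatenation. Lifting along $\pi$, we get $N$-patterns for $\langle\psi_{i}\mid i<\omega\rangle$ in $k[[X]]$, with $xz$ in the role of $x$.

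By Remark \ref{rem:trunc}, being such an $N$-pattern is a first order condition, in the language of fields, on finitely many coefficients. Also, if $N\leq N'$ and we keep any $N$ entries in each of the first $N$ rows of an $N'$-pattern, we get an $N$-pattern. So by compactness and Ramsey's theorem there are a countable algebraically closed field $K$ of characteristic $0$ and tuples $b_{i,j}$ from $K[[X]]$ such that
\begin{itemize}
\item $\langle\co(b_{i,j})\mid i,j<\omega\rangle$ is an indiscernible array in $K$;
\item $\langle b_{i,j}\mid i,j<N\rangle$ is an $N$-pattern for $\langle\psi_{i}\mid i<\omega\rangle$, for every $N$.
\end{itemize}
Embed $K$ in $\Cc$. The field $\Cc$ is $\aleph_{1}$-saturated, so we can find in it the coefficients of a finite tuple $c^{*}$ from $\Cc[[X]]$ such that $\psi_{i}(c^{*},b_{i,0})\wedge\neg\psi_{i}(c^{*},b_{i,1})$ holds for all $i<\omega$. This contradicts Proposition \ref{prop:key}.
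\end{proof}

Let $\rho_{e}(x,y)$ be the formula $\exists z\,\mu_{e}(y,z,x)$, and let $p(x,y)=\{\rho_{e}(x,y)\mid e\geq1\}$. In $M_{R}$, the formula $\rho_{e}(x,b)$ defines the subgroup $bR+\mm^{e}$. Hence $p(\C,a)$ is a subgroup of $\langle\C,+\rangle$ for every $a\in\C$.

\begin{prop}\label{prop:fails}
If $\dim R\geq2$, then there is an indiscernible sequence $\langle a_{i}\mid i<\omega\rangle$ such that $\bigcap_{i\in u}p(\C,a_{i})\not\leq p(\C,a_{j})$ whenever $u$ is finite and $j\notin u$. In particular, $\langle\C,+\rangle$ does not have Property A.
\end{prop}

\begin{proof}
Let $\xi_{1},\ldots,\xi_{r}$ be a system of parameters of $R$, so $r\geq2$, and choose $s$ with $\mm^{s}\subseteq(\xi_{1},\ldots,\xi_{r})$. For $\lambda<\omega$ let $b_{\lambda}=\xi_{2}-\lambda\xi_{1}$. (In $\Cc[[X,Y]]$ one can take $b_{\lambda}=Y-\lambda X$ and $s=1$.) Let $\lambda_{0},\ldots,\lambda_{n}$ be distinct, and let $g=b_{\lambda_{1}}\cdots b_{\lambda_{n}}$. We check that
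\[
g\notin b_{\lambda_{0}}R+\mm^{s(n+1)}.
\]
The local ring $R'=R/(b_{\lambda_{0}},\xi_{3},\ldots,\xi_{r})$ has dimension at least $1$, and $\xi_{1}R'$ contains the $s$-th power of its maximal ideal. So $\xi_{1}$ is not nilpotent in $R'$. The image of $g$ in $R'$ is a nonzero integer multiple of $\xi_{1}^{n}$, and the image of $b_{\lambda_{0}}R+\mm^{s(n+1)}$ is contained in $\xi_{1}^{n+1}R'$. If $\xi_{1}^{n}=\xi_{1}^{n+1}h$ in $R'$, then $\xi_{1}^{n}=0$ because $1-\xi_{1}h$ is a unit. This is a contradiction.

Thus, for all $e$ and all distinct $\lambda_{0},\ldots,\lambda_{n}$, the tuple $(b_{\lambda_{0}},\ldots,b_{\lambda_{n}})$ satisfies
\[
\exists x\Bigl(\neg\rho_{s(n+1)}(x,y_{0})\wedge\bigwedge_{i=1}^{n}\rho_{e}(x,y_{i})\Bigr).
\]
By Ramsey's theorem and compactness, there is an indiscernible sequence $\langle a_{i}\mid i<\omega\rangle$ in which every tuple with distinct indices, in any order, satisfies these formulas. Since $\rho_{e+1}$ implies $\rho_{e}$ and the level $s(n+1)$ does not depend on $e$, the conclusion follows by saturation.
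\end{proof}

Theorem \ref{thm:main} now follows from Lemma \ref{lem:stable} and Propositions \ref{prop:strong} and \ref{prop:fails}.

\begin{proof}[Proof of Theorem \ref{thm:rings}]
(1) is Lemma \ref{lem:stable} together with Proposition \ref{prop:strong}.

(2) Bounded dp-rank implies Property A by Fact \ref{fact:KS}, and Property A implies $\dim R\leq1$ by Proposition \ref{prop:fails}. Suppose $\dim R\leq1$. Then $R$ is a finite $k[[t]]$-algebra (if $\dim R=0$, let $t$ act as $0$), so $M_{R}$ is interpretable in the ring $k[[t]]$. This ring is dp-minimal \cite{JoD}. By the subadditivity of dp-rank \cite{KOU}, $T_{R}$ has bounded dp-rank.

(3) If $\dim R=0$, then $R$ is a finite dimensional $k$-algebra. So $M_{R}$ is definable in the algebraically closed field $k$, which is strongly$^{2}$ dependent (see \cite{Sh863} and \cite[Section 2]{KS}). If $\dim R>0$, then each $\mm^{e}/\mm^{e+1}$ is infinite, so the formulas $\mu_{e}(0,0,x)$ define a chain of length $\omega$. A strongly$^{2}$ dependent theory has no such chain \cite[Proposition 2.4]{KS}.
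\end{proof}

\subsection*{The length of the example}

From now on $R=\Cc[[X,Y]]$, where $X$ and $Y$ are single indeterminates. Let $\mm_{e}\leq\C$ be the subgroup defined by $\mu_{e}(0,0,x)$, and let $\mm_{0}=\C$. For $e\geq1$, the ring $R_{e}=\C/\mm_{e}$ is an elementary extension of $R/\mm^{e}$.

\begin{claim}\label{cla:ideal}
An additive subgroup of $R_{e}$ which is definable with parameters in the ring $R_{e}$ is an ideal.
\end{claim}

\begin{proof}
For each defining formula this is a first order statement, so it is enough to consider a definable subgroup $D$ of $R/\mm^{e}$. It is a constructible subgroup of a finite dimensional complex vector space. Hence it is Zariski closed, and so it is a $\Cc$-subspace. Let $F$ be a finitely generated field containing the coefficients of the parameters and of a basis of $D$. Choose a derivation $\delta$ of $\Cc$ and $z\in\Cc$ with $\delta(F)=0$ and $\delta(z)=1$.

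The map $X\delta$ is a nilpotent derivation of $R/\mm^{e}$, so $\exp(X\delta)$ is a ring automorphism. It fixes the parameters, so it preserves $D$. For $v$ in the chosen basis, it sends $zv$ to $zv+Xv$. Hence $Xv\in D$, and in the same way $Yv\in D$.
\end{proof}

\begin{claim}\label{cla:closed}
If $H$ is a nonzero type definable subgroup of $\langle\C,+\rangle$, then $H=\bigcap_{e}(H+\mm_{e})$, and the image of $H$ in each $R_{e}$ is an ideal.
\end{claim}

\begin{proof}
Suppose first that $H$ is definable. It is infinite, since $\C$ is torsion free. By Lemma \ref{lem:QE}, for every large enough $e$, $H$ differs by a finite set from the preimage $H'$ of a set definable in the ring $R_{e}$. So $H$ contains a cofinite part of some coset of the infinite group $\mm_{e}$, and therefore $\mm_{e}\subseteq H-H=H$. Now $H$ and $H'$ are both unions of cosets of $\mm_{e}$, so $H=H'$. By Claim \ref{cla:ideal}, the image of $H$ in $R_{e}$ is an ideal for all large $e$, and hence for all $e$.

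In general, by Fact \ref{fact:groups}(3), $H$ is the intersection of a small directed family of nonzero definable subgroups $D$. Each $D$ contains some $\mm_{e}$, which gives the first assertion. By compactness $H+\mm_{e}=\bigcap_{D}(D+\mm_{e})$, which gives the second.
\end{proof}

The next proposition completes the proof of Theorem \ref{thm:length}. The last step of its proof is the known computation that a polynomial ring in two variables has ordinal length $\omega^{2}$ (see \cite{Gu}).

\begin{prop}
The group $\langle\C,+\rangle$ has no chain of length $\omega^{2}+3$.
\end{prop}

\begin{proof}
Let $K$ be the field $R_{1}$. The monomials of degree $e$ form a $K$-basis of $\mm_{e}/\mm_{e+1}$, as this is a first order property of $X$ and $Y$. So the graded ring $\bigoplus_{e}\mm_{e}/\mm_{e+1}$ is $K[X,Y]$. For a nonzero type definable subgroup $H$, let
\[
\gr H=\bigoplus_{e<\omega}\bigl((H+\mm_{e+1})\cap\mm_{e}\bigr)/\mm_{e+1}.
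\]
By Claim \ref{cla:closed} this is an ideal of $K[X,Y]$. If $0\neq H'\leq H$ and $\gr H'=\gr H$, then $H\leq H'+\mm_{e}$ for all $e$ by induction, so $H=H'$ by the same claim. Hence the nonzero members of a chain give a strictly descending sequence of ideals.

Fix a monomial order. For a nonzero ideal $I$, let $E(I)\subseteq\Nn^{2}$ be the set of exponents of leading monomials of elements of $I$. It is nonempty and upward closed, and $I'\subsetneq I$ implies $E(I')\subsetneq E(I)$. Let $a$ be the least first coordinate and $b$ the least second coordinate of points of $E(I)$. The set $((a,b)+\Nn^{2})\setminus E(I)$ has some finite size $n$. Assign to $I$ the ordinal $\omega\cdot(a+b)+n<\omega^{2}$. When we pass to a strictly smaller nonzero ideal, either $a+b$ increases, or $a$ and $b$ are unchanged and $n$ increases. In both cases the ordinal increases.

So in any chain, the nonzero groups $H$ with $\gr H\neq0$ form an initial segment of order type at most $\omega^{2}$. After them there can only be one nonzero group with $\gr H=0$, and the zero group.
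\end{proof}

\begin{note}
Two natural expansions of $M$ are no longer strongly dependent. With the full multiplication, the ideals $(Y-\lambda X)$ are uniformly definable and violate the Baldwin-Saxl Lemma, so the theory has the independence property. With a predicate for the coefficient field $\Cc$, every coefficient of a series is definable from it over $X$ and $Y$, and the formulas ``$y$ is the coefficient of $X^{i}$ in $x$'' give the configuration of Definition \ref{def:strong}.
\end{note}

\begin{thebibliography}{KOU13}

\bibitem[BS76]{BS}
J.~T. Baldwin and J.~Saxl, \emph{Logical stability in group theory}, J. Austral. Math. Soc. Ser. A \textbf{21} (1976), 267--276.

\bibitem[Coh46]{Co}
I.~S. Cohen, \emph{On the structure and ideal theory of complete local rings}, Trans. Amer. Math. Soc. \textbf{59} (1946), 54--106.

\bibitem[Gul73]{Gu}
T.~H. Gulliksen, \emph{A theory of length for Noetherian modules}, J. Pure Appl. Algebra \textbf{3} (1973), 159--170.

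\bibitem[Hee70]{He}
N.~Heerema, \emph{Higher derivations and automorphisms of complete local rings}, Bull. Amer. Math. Soc. \textbf{76} (1970), 1212--1225.

\bibitem[HPP13]{HPP}
E.~Hrushovski, D.~Palac\'in and A.~Pillay, \emph{On the canonical base property}, Selecta Math. (N.S.) \textbf{19} (2013), 865--877.

\bibitem[Joh22]{JoAS}
W.~Johnson, \emph{Type-definable NIP fields are Artin-Schreier closed}, arXiv:2201.02778.

\bibitem[Joh23a]{JoD}
W.~Johnson, \emph{The classification of dp-minimal and dp-small fields}, J. Eur. Math. Soc. \textbf{25} (2023), 467--513.

\bibitem[Joh23b]{JoN}
W.~Johnson, \emph{Dp-finite and Noetherian NIP integral domains}, arXiv:2302.03315.

\bibitem[KOU13]{KOU}
I.~Kaplan, A.~Onshuus and A.~Usvyatsov, \emph{Additivity of the dp-rank}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5783--5804.

\bibitem[KS13]{KS}
I.~Kaplan and S.~Shelah, \emph{Chain conditions in dependent groups}, Ann. Pure Appl. Logic \textbf{164} (2013), 1322--1337; arXiv:1112.0807.

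\bibitem[KSW11]{KSW}
I.~Kaplan, T.~Scanlon and F.~O. Wagner, \emph{Artin-Schreier extensions in NIP and simple fields}, Israel J. Math. \textbf{185} (2011), 141--153.

\bibitem[Poi01]{Po}
B.~Poizat, \emph{Stable groups}, Mathematical Surveys and Monographs 87, Amer. Math. Soc., 2001.

\bibitem[She08]{Sh876}
S.~Shelah, \emph{Minimal bounded index subgroup for dependent theories}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1087--1091.

\bibitem[She14]{Sh863}
S.~Shelah, \emph{Strongly dependent theories}, Israel J. Math. \textbf{204} (2014), 1--83.

\bibitem[Voj07]{Vo}
P.~Vojta, \emph{Jets via Hasse-Schmidt derivations}, in: Diophantine geometry, CRM Series 4, Ed. Norm., Pisa, 2007, 335--361.

\end{thebibliography}

\end{document}
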